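\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\ochi}{\overline{\chi}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Large values and angles in multiplicative families]
{Large values and angles in arbitrary multiplicative families of
Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove three results on families of Dirichlet characters for which no
orthogonality relation or reciprocity law is assumed. Choose, in any way, one
non-real character modulo each prime in a moderately dense set. The first
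result is that a product of boundedly many of these characters and their
conjugates has a central $L$-value of Bondarenko--Seip size,
$\exp(c\sqrt{\log q\log\log\log q/\log\log q})$, where $q$ is the conductor.
The second gives such values, unconditionally, among the characters of any
prescribed order $\ell\geq 3$, with $c$ independent of $\ell$. Both rest on
the third, a power saving for the average of the root numbers of such products.
It yields an analogue of Katz's equidistribution theorem in these families.
\end{abstract}

\maketitle

\section{Introduction}

Soundararajan's resonance method \cite{S08} locates large values in a family of
$L$-functions by averaging against the square of a Dirichlet polynomial. With
the long resonators of Bondarenko and Seip \cite{BS17} it gives
\begin{equation}
 \max_{0\leq t\leq T}\log\left|\zeta\left(\tfrac12+it\right)\right|\gg B(T),
 \qquad B(T)=\sqrt{\frac{\log T\,\log\log\log T}{\log\log T}}.
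\end{equation}
De la Bret\`eche and Tenenbaum \cite{BT19} obtained the same order for
$L(\frac12,\chi)$, with $\chi$ ranging over the characters to a prime modulus
$q$. In that family Hough \cite{H16} had shown that values of size
$\exp(c\sqrt{\log q/\log\log q})$ occur near every prescribed angle.

Such arguments ordinarily require two pieces of information about the family.
One is an orthogonality relation. The other is control of the root numbers
\begin{equation}
 \epsilon_\chi=\frac{\tau(\chi)}{i^{\mathfrak a}\sqrt q},\qquad
 \tau(\chi)=\sum_{n\bmod q}\chi(n)e\left(\frac nq\right),\qquad
 \mathfrak a=\frac{1-\chi(-1)}2,
\end{equation}
which determine the angle of $L(\frac12,\chi)$ modulo $\pi$. We show that
neither has to be assumed, provided that the family is closed under products
and has members of sufficiently many prime conductors.

Throughout the paper $J=1550$ and $\eta=10^{-4}$. These constants have not been
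optimized.

\begin{theorem}\label{general_theorem}
Let $Q$ exceed an absolute constant, and let $\sP$ be any set of at least
$Q^{1-\eta}$ primes in $(Q,2Q]$. For each $p\in\sP$ let $\chi_p$ be any
non-real character modulo $p$. Then at least $Q^{7J/10}$ of the primitive
characters
\begin{equation}\label{family}
 \chi=\chi_{p_1}\cdots\chi_{p_{J/2}}\,\ochi_{p_{J/2+1}}\cdots\ochi_{p_J},
 \qquad p_1,\dots,p_J\in\sP\text{ distinct},
\end{equation}
satisfy
\begin{equation}
 \Re L\left(\tfrac12,\chi\right)\geq\exp\left(\tfrac25B(Q)\right).
\end{equation}
\end{theorem}

\begin{rem}
No relation is assumed between the characters attached to different primes,
and their orders may be as large as $p-1$. The family (\ref{family}) need not
be orthogonal even approximately. For instance, all of the $\chi_p$ may take
the value $1$ at $2$.
\end{rem}

Our second result concerns characters of a prescribed order $\ell$. For
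$\ell=2$, values of size $\exp(cB(X))$ with conductor at most $X$ were found by
Darbar and Maiti \cite{DM25} on the Generalized Riemann Hypothesis. For
$\ell\geq3$ the Gauss sums become a serious obstacle. First moments have been
studied for $\ell=3,4,6$ \cite{BY10,GZ23}, and for general $\ell$ over fields
which contain the $\ell$th roots of unity \cite{FHL03,BGL14}. Assuming GRH, Gao
and Zhao \cite{GZ26} find cubic and quartic characters of prime conductor
$\asymp X$ with
\begin{equation}
 \log\left|L\left(\tfrac12,\chi\right)\right|\gg
 \frac{\sqrt{\log X}\,\log\log\log X}{\log\log X},
\end{equation}
a bound of smaller order than $B(X)$. Lamzouri \cite{L15,L26} obtains large
values of $L(\sigma,\chi)$ unconditionally for every fixed order, at fixed
points $\frac12<\sigma\leq1$. We reach the central point.

\begin{theorem}\label{order_theorem}
There is an absolute constant $c_0>0$ such that, for all large $X$ and all
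integers $3\leq\ell\leq X^{c_0}$, at least $X^{2/3}$ primitive characters of
exact order $\ell$ and conductor at most $X$ satisfy
\begin{equation}
 \Re L\left(\tfrac12,\chi\right)\geq\exp\left(\tfrac1{100}B(X)\right).
\end{equation}
\end{theorem}

In the proofs positivity takes the place of orthogonality: apart from repeated
primes, the mean of $\chi(n)$ over (\ref{family}) is a square modulus.
Quotients of characters of prime conductor are used to a similar end in
\cite{L15}. Positivity controls the Dirichlet series only up to a length
somewhat below the size of the family, which is smaller than the conductor.
What remains is a short dual sum multiplied by $\epsilon_\chi$.

Katz \cite{K88} proved that the root numbers equidistribute when $\chi$ runs
over all characters to a prime modulus. For cubic characters, cancellation in
bilinear sums of Gauss sums comes from cubic reciprocity \cite{HP79}. Our last
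theorem gives cancellation for every choice of non-real characters.

\begin{theorem}[Root numbers]\label{root_theorem}
Let $Q\geq2$, let $\sP$ be a non-empty set of primes in $(Q,2Q]$, and put
$\Delta=Q/|\sP|$. For $1\leq i\leq J$ and $p\in\sP$ let $\chi_{i,p}$ be a
character modulo $p$, and let $|a_{i,p}|\leq1$. Write
$\chi=\chi_{1,p_1}\cdots\chi_{J,p_J}$. If $k\geq1$ and none of the
$\chi_{i,p}^k$ is real, then
\begin{equation}\label{root_bound}
 \frac1{|\sP|^J}\sum_{\substack{p_1,\dots,p_J\in\sP\\ \mathrm{distinct}}}
 a_{1,p_1}\cdots a_{J,p_J}\,\epsilon_\chi^k\ll\frac{\Delta^J}{Q}.
\end{equation}
Consequently, if $H\geq 1$ and every $\chi_{i,p}$ has order greater than $2H$,
then for each arc $I$ of the unit circle
\begin{equation}\label{discrepancy}
 \frac1{|\sP|^J}\sum_{\substack{p_1,\dots,p_J\in\sP\\ \mathrm{distinct}}}
 \one(\epsilon_\chi\in I)=\frac{|I|}{2\pi}
 +O\left(\frac1H+\frac{\Delta^J\log Q}{Q}\right).
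\end{equation}
The implied constants are absolute.
\end{theorem}

Real characters must be excluded, since their root numbers equal $1$.

We prove (\ref{root_bound}) by repeatedly eliminating a modulus with the
Cauchy--Schwarz inequality. The use of such transfers against characters of
order greater than two comes from OpenAI's work on Ostmann's problem
\cite{O26}, where it leads to a qualitative decorrelation statement. That
paper also combines an even moment with the removal of repeated primes, as we
do in Lemma \ref{distinct_lemma}. What we add is a sequence of three transfers
which ends in an ordinary bilinear character sum. It saves a power of the
conductor and needs primes from only one dyadic interval. No result of
\cite{O26} is used.

\begin{rem}
Two questions are left open. Theorems \ref{general_theorem} and
\ref{order_theorem} place the large values in the right half-plane, but do not
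prescribe their angle as in \cite{H16}. Also, they match the order known for
$\zeta$, and so fall short of the size $\exp(c\sqrt{\log q\log\log q})$
predicted in \cite{FGH07}.
\end{rem}

\section*{Notation and conventions}

All implied constants are absolute, and $o(1)$ refers to the limit
$Q\to\infty$. We write $e(\theta)=e^{2\pi i\theta}$. Characters vanish at
integers which are not coprime to the modulus, and $\chi(m/n)$ abbreviates
$\chi(m)\ochi(n)$.

The symbol $\E$ denotes expectation over primes chosen independently and
uniformly from $\sP$. For a function $F$ of $J$ such primes we set
\[
 \E^*[F]=\E\left[F\cdot\one(p_1,\dots,p_J\text{ are distinct})\right].
\]
We always write $\Delta=Q/|\sP|\geq1$.

\section{The resonance method}

Given a resonator $R(\chi)=\sum_m r(m)\chi(m)$, we compare the first moment
$\E^*[L(\frac12,\chi)|R(\chi)|^2]$ with the normalizing weight
$\E^*[|R(\chi)|^2]$. In an arbitrary family we can evaluate neither, since the
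off-diagonal terms may dominate. We therefore choose $r$ so that the comparison
holds whatever those terms are, provided that they are non-negative.

The starting point is the following construction, from
\cite[Lemmas 1--3]{BS17} and the accompanying bound for the size of the
support.

\begin{lemma}[Bondarenko--Seip]\label{BS_lemma}
Fix $0<\gamma<1$. For large $M$ there are a set $\sM$ of at most $M$ positive
integers, none having a prime factor greater than $(\log M)^2$, and a positive
function $\psi$ on $\sM$, such that as $M\to\infty$
\[
 \sum_{k\leq M}\frac1{\sqrt k}\sum_{m,\,km\in\sM}\psi(m)\psi(km)
 \geq\exp\big((\gamma+o(1))B(M)\big)\sum_{m\in\sM}\psi(m)^2.
\]
\end{lemma}

We replace $\psi$ by an eigenvector. This device is borrowed from proofs of the
linear programming bound for codes \cite{FT05,NS09}.

\begin{lemma}\label{resonator_lemma}
For large $M$ there are a number $\lambda\geq\exp(\frac9{10}B(M))$ and a
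function $r:\bN\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[i.] \emph{Support.} The function $r$ is supported on at most $M$
integers, none having a prime factor greater than $(\log M)^2$, and
$\sum r(m)^2=1$. In particular $(\sum r(m))^2\leq M$.
\item[ii.] \emph{Resonance.} If $K:\bN^2\to[0,\infty)$ is symmetric and
$K(km,kn)=K(m,n)$ for all $k\leq M$, then
\begin{equation}\label{resonance}
 \sum_{k\leq M}\frac1{\sqrt k}\sum_{m,n}r(m)r(n)K(km,n)
 \geq\lambda\sum_{m,n}r(m)r(n)K(m,n).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\sM$ from Lemma \ref{BS_lemma} with $\gamma=0.95$, and consider the matrix
\[
 G(m',m)=\sum_{k\leq M}\frac{\one(m'=km)+\one(m=km')}{2\sqrt k},
 \qquad m,m'\in\sM.
\]
It is symmetric with non-negative entries, so its largest eigenvalue $\lambda$
has a non-negative unit eigenvector $r$. The Rayleigh quotient of $\psi$ gives
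the lower bound for $\lambda$.

By symmetry, the left side of (\ref{resonance}) is unchanged when $K(km,n)$ is
replaced by $\frac12(K(km,n)+K(m,kn))$. Retain the first term only when
$km\in\sM$. Retain the second only when $m/k\in\sM$, in which case it equals
$K(m/k,n)$. The terms retained sum to
\[
 \sum_{m',n\in\sM}(Gr)(m')\,r(n)K(m',n)
 =\lambda\sum_{m',n\in\sM}r(m')r(n)K(m',n).\qedhere
\]
\end{proof}

\subsection{Repeated primes}
The restriction to distinct primes disturbs positivity only slightly.

\begin{lemma}\label{distinct_lemma}
Let $|z_p|\leq1$ for $p\in\sP$, and put $f=\E[z_p]$. Then
\[
 \left|\E^*\left[z_{p_1}\cdots z_{p_{J/2}}
 \overline{z_{p_{J/2+1}}\cdots z_{p_J}}\right]-|f|^J\right|
 \leq\tfrac12|f|^J+O\left(|\sP|^{-J/2}\right).
\]
\end{lemma}

\begin{proof}
Expand $\prod_{i<j}(1-\one(p_i=p_j))$. The constant term contributes $|f|^J$.
Each other term forces the primes to be constant on the classes of a partition
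of the indices. Suppose that $h\geq2$ indices lie in classes with more than one
element, and that there are $b\leq h/2$ such classes. The term then has size at
most
\[
 |f|^{J-h}|\sP|^{b-h}\leq|f|^{J-h}|\sP|^{-h/2}.
\]
There are $O(1)$ terms. If $|f|\geq C|\sP|^{-1/2}$, with $C$ a large absolute
constant, their total is at most $\frac12|f|^J$. Otherwise it is
$O(|\sP|^{-J/2})$.
\end{proof}

\section{Large central values}

In this section we deduce Theorems \ref{general_theorem} and
\ref{order_theorem} from Theorem \ref{root_theorem}.

In the setting of Theorem \ref{general_theorem}, discard at most half of $\sP$
so that all of the $\chi_p$ have the same parity. The characters (\ref{family})
are then even, and
\begin{equation}\label{Delta_bound}
 \Delta^J\ll Q^{\eta J}=Q^{0.155}.
\end{equation}
Take $r$ and $\lambda$ from Lemma \ref{resonator_lemma} with
$M=\lfloor Q^{1/5}\rfloor$, and put
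\[
 K(m,n)=\big|\E[\chi_p(m/n)]\big|^J,\qquad D=\sum_{m,n}r(m)r(n)K(m,n).
\]
The primes of $\sP$ exceed both $M$ and $(\log M)^2$. Hence $K$ satisfies the
hypotheses of (\ref{resonance}), and the terms $m=n$ show that $D\geq1$. We
prove the following two estimates.

\begin{proposition}\label{moment_prop}
For large $Q$, with $\chi$ as in (\ref{family}),
\begin{align}
 \E^*\left[|R(\chi)|^2\right]&\leq2D,\label{weight_bound}\\
 \Re\,\E^*\left[L\left(\tfrac12,\chi\right)|R(\chi)|^2\right]
 &\geq\tfrac13\lambda D.\label{moment_bound}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{general_theorem}]
By (\ref{weight_bound}), the tuples with $\Re L(\frac12,\chi)<\lambda/12$
contribute at most $\lambda D/6$ to (\ref{moment_bound}). The others therefore
contribute at least $\lambda D/6\gg1$. We have $|R(\chi)|^2\leq M$, and
$L(\frac12,\chi)\ll Q^{J/4}$ by the convexity bound. So the number of these
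tuples is
\[
 \gg|\sP|^JQ^{-J/4-1/5}\gg Q^{(3/4-\eta)J-1/5}.
\]
A character arises from at most $J!$ tuples, which gives the stated count.
Finally, $B(M)\sim B(Q)/\sqrt5$ and $\frac9{10\sqrt5}>\frac25$, so that
$\lambda/12\geq\exp(\frac25B(Q))$ for large $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order_theorem}]
Put $Z=X^{1/J}$. By the quantitative form of Linnik's theorem
\cite[Chapter 18]{IK04}, there is an absolute constant $C$ such that
\[
 \sum_{\substack{n\leq Z\\ n\equiv1\bmod\ell}}\Lambda(n)
 \gg\frac{Z}{\varphi(\ell)\sqrt\ell}\qquad(Z\geq\ell^C).
\]
If $c_0$ is small enough, there are thus at least $Z^{1-\eta/2}$ primes
$p\leq Z$ with $p\equiv1\bmod\ell$. Some interval $(Q,2Q]$ with $2Q\leq Z$
contains at least $Z^{1-\eta}$ of them, and then $Q\geq Z^{1-\eta}$. For each
of these primes choose a character $\chi_p$ of order $\ell$.

The characters (\ref{family}) have exact order $\ell$ and conductor at most
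$X$. Theorem \ref{general_theorem} now gives the result, since
$\frac7{10}(1-\eta)>\frac23$ and $\frac25\sqrt{(1-\eta)/J}>\frac1{100}$.
\end{proof}

\subsection{The normalizing weight}
Lemma \ref{distinct_lemma}, with $z_p=\chi_p(m/n)$, gives for all $m,n\geq 1$
\begin{equation}\label{comparison}
 \tfrac12K(m,n)-O\left(|\sP|^{-J/2}\right)\leq\Re\,\E^*[\chi(m/n)]
 \leq\tfrac32K(m,n)+O\left(|\sP|^{-J/2}\right).
\end{equation}
Hence $\E^*[|R(\chi)|^2]\leq\frac32D+O(M|\sP|^{-J/2})$, and
(\ref{weight_bound}) follows.

\subsection{The first moment}
For $x>0$ put
\begin{equation}\label{def_V}
 V(x)=\frac1{\Gamma(\frac14)}\int_{\pi x^2}^\infty t^{\frac14}e^{-t}\frac{dt}t
 =\frac1{2\pi i}\int_{\Re s=\frac35}
 \frac{\Gamma(\frac14+\frac s2)}{\Gamma(\frac14)}
 \left(\sqrt\pi\,x\right)^{-s}\frac{ds}s.
\end{equation}
This function is positive, decreases rapidly, and tends to $1$ as $x\to0$. For
$\chi$ even and primitive modulo $q>1$, and for any $N>0$, the approximate
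functional equation \cite[Theorem 5.3]{IK04} reads
\begin{equation}\label{AFE}
 L\left(\tfrac12,\chi\right)
 =\sum_{k\geq1}\frac{\chi(k)}{\sqrt k}V\left(\frac kN\right)
 +\epsilon_\chi\sum_{k\geq1}\frac{\ochi(k)}{\sqrt k}V\left(\frac{kN}q\right).
\end{equation}
We take $N=Q^{J-1}$. Let $\Sigma_1$ and $\Sigma_2$ be the contributions of the
two sums to $\E^*[L(\frac12,\chi)|R(\chi)|^2]$.

Since $V$ and $r$ are non-negative, (\ref{comparison}) gives
\[
 \Re\Sigma_1\geq\frac12\sum_{k\geq1}\frac{V(k/N)}{\sqrt k}
 \sum_{m,n}r(m)r(n)K(km,n)-O\left(M\sqrt N\,|\sP|^{-J/2}\right).
\]
By (\ref{Delta_bound}) the error is $O(MQ^{-1/2}\Delta^{J/2})=o(1)$. We drop
the terms $k>M$ and apply (\ref{resonance}), obtaining
\[
 \Re\Sigma_1\geq\left(\tfrac12+o(1)\right)\lambda D.
\]

In $\Sigma_2$ insert the contour integral (\ref{def_V}), and note that
$q/N=Q\prod_i(p_i/Q)$. The sum over $k$ and the integral converge absolutely,
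so
\[
 \Sigma_2\ll MQ^{3/5}\sup_{\substack{k,m,n\\ \Re s=3/5}}
 \left|\E^*\left[\epsilon_\chi\,\chi\left(\frac m{kn}\right)
 \prod_{i=1}^J\left(\frac{p_i}Q\right)^s\right]\right|.
\]
The factor multiplying $\epsilon_\chi$ is a product of functions of the
individual $p_i$, each bounded by $2$. Theorem \ref{root_theorem} and
(\ref{Delta_bound}) give
\[
 \Sigma_2\ll Q^{\frac15+\frac35-1+0.155}=o(1).
\]
This proves (\ref{moment_bound}), and with it Proposition \ref{moment_prop}.

\section{The angle of the root number}

It remains to prove Theorem \ref{root_theorem}. We may assume that $Q$ is large
and that $\Delta^J\leq Q$, since otherwise the theorem is trivial. In
particular
\begin{equation}\label{P_large}
 |\sP|^2\geq2Q.
\end{equation}

The root number of a product involves the factors $\chi_a(b)\chi_b(a)$. As
motivation, suppose that these were equal to $1$ for all coprime moduli $a,b$.
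With $c=a+b$, periodicity would give
\[
 \chi_a(b)=\chi_a(c)=\ochi_c(a)=\pm\ochi_c(b)=\pm\chi_b(c)
 =\pm\chi_b(a)=\pm\ochi_a(b).
\]
Thus $\chi_a^2$ would be real. Our argument likewise uses additive relations
among the moduli to pass from a bias in the root numbers to a bias in
$\chi_a(b)^2$. The latter is excluded by the large sieve.

\subsection{Blocks and monomials}
A \emph{block} of length $h$ is a tuple $x=(p_1,\dots,p_h)$ of independent
uniform elements of $\sP$. We write $\#x=h$, and also use $x$ for the integer
$p_1\cdots p_h$. Different blocks are independent. We use the following terms.
\begin{enumerate}
\item[i.] A \emph{system of characters} on $x$ assigns to each position $i$ and
each $p\in\sP$ a non-real character $\chi_{i,p}$ modulo $p$. We put
$\chi_x=\prod_i\chi_{i,p_i}$. For the empty block, $x=1$ and $\chi_x=1$.
\item[ii.] A \emph{weight} on $x$ is a function of the tuple which is bounded
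by $1$ and vanishes unless the integer $x$ is square-free.
\item[iii.] A \emph{monomial} is a product of factors $\chi_x(y)$ or
$\ochi_x(y)$, in each of which $x$ and $y$ are different blocks.
\end{enumerate}
For a monomial $A$ in blocks $x,y,\dots$ of given lengths, define
\[
 \|A\|=\sup\big|\E[\alpha(x)\beta(y)\cdots A(x,y,\dots)]\big|.
\]
The supremum is over all weights and all systems of characters, chosen
separately for each block.

Replacing $\chi_x$ by $\ochi_x$ throughout $A$, for one block $x$, does not
change $\|A\|$. Also, \emph{shortening or deleting blocks cannot decrease
$\|A\|$}. Indeed, fix the values of the coordinates to be removed. By complete
multiplicativity, $A$ becomes the same monomial in the shortened blocks, times
functions of single blocks which may be absorbed into the weights.

The key estimate is as follows.

\begin{proposition}\label{four_prop}
Let $w,v,x,z$ have lengths $626$, $458$, $170$, $296$, and let
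\[
 A_0=\chi_w(vxz)\,\chi_v(wxz)\,\chi_x(wvz)\,\chi_z(wvx).
\]
Then $\|A_0\|\ll\Delta^JQ^{-1}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{root_theorem}]
For distinct primes, the Chinese remainder theorem gives
\[
 \left(\frac{\tau(\chi)}{\sqrt q}\right)^k
 =\prod_i\left(\frac{\tau(\chi_{i,p_i})}{\sqrt{p_i}}\right)^k
 \prod_{i\neq j}\chi_{i,p_i}^k(p_j).
\]
The factor $i^{-\mathfrak ak}$ is a bounded linear combination of $1$ and
$\chi(-1)=\prod_i\chi_{i,p_i}(-1)$, so it can be absorbed into the $a_{i,p}$.

Divide the $J$ primes into four blocks with the lengths in Proposition
\ref{four_prop}, and use the non-real characters $\chi_{i,p}^k$. The factors
involving a single block, together with the condition that its primes are
distinct, form a weight. The other factors form $A_0$, which vanishes if two
blocks share a prime. This proves (\ref{root_bound}).

Under the hypothesis of (\ref{discrepancy}) we have $H\leq Q$, and
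(\ref{root_bound}) applies for all $1\leq k\leq H$. Since
$\E^*[1]=1+O(\Delta/Q)$, the Erd\H{o}s--Tur\'an inequality gives
(\ref{discrepancy}).
\end{proof}

\subsection{Eliminating a modulus}
The next lemma removes a block $w$, and doubles two blocks $x,z$ whose product
is slightly larger than $w$. A fourth block $y$, which may be empty, is carried
along. Put
\begin{align*}
 \Omega_1&=\chi_{x_1}(x_2z_2)\,\chi_{z_1}(x_2z_2)\,
 \ochi_{x_2}(x_1z_1)\,\ochi_{z_2}(x_1z_1),\\
 \Omega_{-1}&=\chi_{x_1}(x_2z_1)\,\chi_{z_1}(x_1z_2)\,
 \ochi_{x_2}(x_1z_2)\,\ochi_{z_2}(x_2z_1).
\end{align*}

\begin{lemma}[Transfer]\label{transfer_lemma}
Let $\sigma=\pm1$ and let $\kappa\geq1$ be an integer. Let $w,x,z,y$ be blocks
of total length at most $J$, with
\[
 \#x>\kappa,\qquad\#z>\kappa,\qquad\#w=\#x+\#z-\kappa.
\]
Let $A(x,z,y)$ be a monomial containing the factor $\chi_x(z)$, and let
$A'(w,y)$ be any monomial. Then
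\begin{equation}\label{transfer}
 \big\|A\,A'\,\chi_w(xz^\sigma)\chi_x(w)\chi_z(w)\big\|^2
 \ll\Delta^{2J}Q^{-\kappa}+\Delta^JQ^\kappa\big\|\widetilde A\big\|,
\end{equation}
where
\[
 \widetilde A=A(x_1,z_1,y)\,\overline{A(x_2,z_2,y)}\,\Omega_\sigma,
 \qquad\#x_i=\#x-\kappa,\quad\#z_i=\#z-\kappa.
\]
\end{lemma}

\begin{proof}
Fix weights and systems of characters, and let $T$ be the expectation to be
bounded. Let $\beta(x,z,y)$ be the product of $A$ with the weights on $x$, $z$
and $y$. It vanishes unless $xz$ is square-free. Put $W=Q^{\#w}$.

\smallskip
\emph{Removal of $\chi_w$.} For any positive integer $w$ and any reduced class
$h$ modulo $w$, put
\[
 F_{w,y}(h)=\E_{x,z}\left[\beta(x,z,y)\chi_x(w)\chi_z(w)\,
 \one(xz^\sigma\equiv h\bmod w)\right].
\]
Only terms with $(xz,w)=1$ contribute. By Cauchy--Schwarz,
\[
 |T|^2\leq\E_{w,y}\Big|\sum_h\chi_w(h)F_{w,y}(h)\Big|^2
 \leq\E_{w,y}\Big[w\sum_h|F_{w,y}(h)|^2\Big].
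\]
The last expression depends on $w$ only as an integer. This integer lies in
$[W,2^JW]$, and takes each value with probability $O(\Delta^J/W)$. Fix a smooth
$\phi\geq0$, supported in $[\frac12,2^{J+1}]$ and equal to $1$ on $[1,2^J]$.
Extend the sum to all integers $w$, with weight $\phi(w/W)$, and expand the
square. This gives
\begin{equation}\label{expanded}
 |T|^2\ll\Delta^J\,\E\Bigg[\beta_1\overline{\beta_2}
 \sum_{w\mid n_1-n_2}\phi\left(\frac wW\right)\psi(w)\Bigg].
\end{equation}
Here $(x_1,z_1)$ and $(x_2,z_2)$ are independent copies of $(x,z)$, for the
moment of full length, and
\[
 \beta_i=\beta(x_i,z_i,y),\qquad
 \psi=\chi_{x_1}\chi_{z_1}\ochi_{x_2}\ochi_{z_2},\qquad
 (n_1,n_2)=\begin{cases}(x_1z_1,\,x_2z_2),&\sigma=1,\\
 (x_1z_2,\,x_2z_1),&\sigma=-1.\end{cases}
\]

\smallskip
\emph{The diagonal.} If $n_1=n_2$ in a non-zero term, then $x_1z_1=x_2z_2$.
When $\sigma=-1$ this follows from $(x_i,z_i)=1$. The event has probability
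$O(|\sP|^{-\#x-\#z})$, and the sum over $w$ is $O(W)$. So the diagonal
contributes $O(\Delta^{2J}Q^{-\kappa})$ to (\ref{expanded}).

\smallskip
\emph{The complementary divisor.} The terms with $n_1<n_2$ are the conjugates
of those with $n_1>n_2$. In the latter write $n_1-n_2=sw$, so that
$1\leq s\ll Q^\kappa$. It suffices to show, for each such $s$, that
\begin{equation}\label{Ts}
 T_s:=\E\left[\beta_1\overline{\beta_2}\,\one(s\mid n_1-n_2)\,
 \phi\left(\frac{n_1-n_2}{sW}\right)\psi\left(\frac{n_1-n_2}s\right)\right]
 \ll\big\|\widetilde A\big\|.
\end{equation}

Consider a non-zero term of $T_s$. A prime factor of $s$ which divides one of
$n_1,n_2$ divides both. Now $n_1n_2=(x_1z_1)(x_2z_2)$ is a product of two
square-free numbers. Hence such a prime divides each of $n_1$, $n_2$, $x_1z_1$
and $x_2z_2$ exactly once. Let $g$ be the product of these primes, and let
$\nu$ be their number. As $Q$ is large, $s$ has at most $\kappa$ prime factors
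in $\sP$, so $\nu\leq\kappa$.

Split $T_s$ into $O(1)$ cases, according to the positions and values of the
$2\nu$ coordinates of $x_1,z_1,x_2,z_2$ which divide $s$. Fix one case. The
specified coordinates take their values with probability $|\sP|^{-2\nu}$. The
other coordinates of these four blocks, which we call free, are required to be
coprime to $s$. Put
\[
 m_i=n_i/g,\qquad t=s/g,\qquad\text{so that}\qquad w=(m_1-m_2)/t.
\]
The integers $m_1,m_2$ are products of free coordinates.

Split further according to the reduced class $c$ for which
$m_1\equiv cm_2\bmod s$. The condition $s\mid n_1-n_2$ says exactly that
$c\equiv1\bmod t$, and this leaves at most $g$ classes. For each of them, the
congruence and the coprimality to $s$ are detected together by
\begin{equation}\label{detect}
 \frac1{\varphi(s)}\sum_{\omega\bmod s}\omega(m_1)\overline\omega(cm_2).
\end{equation}
This is an average of products of functions of single blocks, each bounded
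by $1$.

\smallskip
\emph{Evaluation of $\psi(w)$.} The characters belonging to the specified
coordinates multiply to a character $\psi_g$ modulo $g$. Since
$w\equiv m_2(c-1)/t\bmod g$, the value $\psi_g(w)$ is $\psi_g(m_2)$ times a
constant of modulus at most $1$. It may be absorbed into the weights.

Let $\xi$ be the character modulo $p$ belonging to a free coordinate $p$. Since
$p\nmid t$ and $tw=m_1-m_2$, we have
\[
 \xi(w)=\begin{cases}
 \overline\xi(-t)\,\xi(m_2)&\text{if the coordinate is a factor of }m_1,\\
 \overline\xi(t)\,\xi(m_1)&\text{if the coordinate is a factor of }m_2.
 \end{cases}
\]
Up to functions of single blocks, the product of these values is
$\Omega_\sigma$ in the free coordinates. Likewise $\beta_1\overline{\beta_2}$
is $A(x_1,z_1,y)\overline{A(x_2,z_2,y)}$, in the free coordinates and $y$,
times weights.

\smallskip
\emph{Separation of the smooth factor.} Put $\delta=s/Q^\kappa\ll1$, and write
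$n_2=Q^\kappa We^{u_1}$ and $n_1=n_2e^{\delta u_2}$. Then $0\leq u_1\leq J$.
Let $\phi_0$ be a fixed smooth function of compact support which equals $1$ on
$[0,J]$. The smooth factor in (\ref{Ts}) is
\[
 \phi_0(u_1)\,\phi\left(e^{u_1}\frac{e^{\delta u_2}-1}{\delta}\right).
\]
On the support of this function, $u_1\ll1$ and
$0<u_2\leq(e^{\delta u_2}-1)/\delta\ll1$. Its derivatives of each fixed order
are bounded uniformly in $\delta$. Its Fourier transform therefore has $L^1$
norm $O(1)$. By Fourier inversion, the smooth factor is an integral of
functions $n_1^{i\theta_1}n_2^{i\theta_2}$, with $\theta_1,\theta_2$ real,
against a measure of total variation $O(1)$. These functions also factor over
the blocks.

\smallskip
\emph{Conclusion.} For fixed $c$, $\omega$, $\theta_1$ and $\theta_2$ we are
left with a weighted expectation of the monomial $\widetilde A$, in blocks
$x_i,z_i$ which have each lost at most $\kappa$ coordinates. Shortening them
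further if necessary, we see that it is at most $\|\widetilde A\|$ in absolute
value. So the case in question contributes
\[
 \ll g\,|\sP|^{-2\nu}\big\|\widetilde A\big\|
 \leq\left(\frac{2Q}{|\sP|^2}\right)^\nu\big\|\widetilde A\big\|
 \leq\big\|\widetilde A\big\|,
\]
by (\ref{P_large}). This proves (\ref{Ts}).
\end{proof}

\subsection{Three transfers}
We now prove Proposition \ref{four_prop}. Consider the following monomials,
with the indicated block lengths.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
 &\#w&\#v&\#x&\#z\\ \hline
 A_0=\chi_w(vxz)\,\chi_v(wxz)\,\chi_x(wvz)\,\chi_z(wvx)&626&458&170&296\\
 A_1=\chi_w(vxz)\,\chi_v(wxz)\,\chi_x(wvz)\,\chi_z(wx/v)&456&416&168&296\\
 A_2=\chi_v(x/z)\,\chi_x(vz)\,\chi_z(v/x)&&416&160&288\\
 A_3=\chi_x(z)^2&&&128&256
\end{array}
\]
We claim that, with $(\kappa_0,\kappa_1,\kappa_2)=(2,8,32)$,
\begin{equation}\label{chain}
 \|A_j\|^2\ll\Delta^{2J}Q^{-\kappa_j}+\Delta^JQ^{\kappa_j}\|A_{j+1}\|,
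 \qquad j=0,1,2.
\end{equation}

\subsubsection{The first transfer}
In $A_0$ eliminate $w$, double $(v,x)$ and carry $z$ along. Lemma
\ref{transfer_lemma} applies with $\sigma=1$ and $\kappa=2$, since
$626=458+170-2$. Here
\[
 A=\chi_v(xz)\chi_x(vz)\chi_z(vx),\qquad A'=\chi_w(z)\chi_z(w).
\]
Deleting $x_2$ from $\widetilde A$ leaves
\[
 \chi_{v_1}(v_2x_1z)\,\ochi_{v_2}(v_1x_1z)\,\chi_{x_1}(v_1v_2z)\,
 \chi_z(v_1x_1/v_2),
\]
with $\#v_1=\#v_2=456$ and $\#x_1=168$. Conjugate the system of characters on
$v_2$, shorten $v_2$ to length $416$, and rename $(v_1,v_2,x_1)$ as $(w,v,x)$.
The result is $A_1$.

\subsubsection{The second transfer}
In $A_1$ eliminate $w$, double $(x,z)$ and carry $v$ along. We take $\sigma=1$
and $\kappa=8$, since $456=168+296-8$. Here
\[
 A=\chi_v(xz)\chi_x(vz)\chi_z(x/v),\qquad A'=\chi_w(v)\chi_v(w).
\]
Deleting $z_1$ and $x_2$ from $\widetilde A$ leaves
\[
 \chi_v(x_1)\chi_{x_1}(v)\cdot\ochi_v(z_2)\chi_{z_2}(v)\cdot
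 \chi_{x_1}(z_2)\ochi_{z_2}(x_1),
\]
with $\#x_1=160$ and $\#z_2=288$. On renaming $(x_1,z_2)$ as $(x,z)$, this is
$A_2$.

\subsubsection{The third transfer}
In $A_2$ eliminate $v$ and double $(x,z)$, with no block carried along. Now
$\sigma=-1$ and $\kappa=32$, since $416=160+288-32$. Here
\[
 A=\chi_x(z)\ochi_z(x),\qquad A'=1.
\]
Deleting $x_2$ and $z_2$ from $\widetilde A$ leaves
\[
 \chi_{x_1}(z_1)\ochi_{z_1}(x_1)\cdot\chi_{x_1}(z_1)\chi_{z_1}(x_1)
 =\chi_{x_1}(z_1)^2,
\]
with $\#x_1=128$ and $\#z_1=256$. This is $A_3$, and (\ref{chain}) is proved.

\subsubsection{The bilinear form}
The character attached to $z$ does not appear in $A_3$. Moreover $\chi_x^2$ is
primitive modulo $x$ when $x$ is square-free, because no $\chi_{i,p}$ is real.
This is the only place where that hypothesis is needed. We apply the large
sieve inequality \cite[Theorem 7.13]{IK04},
\[
 \sum_{q\leq Y}\ \sum_{\substack{\xi\bmod q\\ \text{primitive}}}
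 \Big|\sum_{n\leq Z}c_n\xi(n)\Big|^2\ll(Y^2+Z)\sum_{n\leq Z}|c_n|^2,
\]
with $Y=(2Q)^{128}$ and $Z=(2Q)^{256}$.

Given a weight $\beta$ on $z$, put $c_n=\E_z[\beta(z)\one(z=n)]$. Then
$\sum|c_n|^2\ll|\sP|^{-256}$. Each primitive character occurs as $\chi_x^2$ for
$O(1)$ square-free tuples $x$. By Cauchy--Schwarz in $x$,
\[
 \|A_3\|^2\ll|\sP|^{-128}\,Q^{256}\,|\sP|^{-256}=\Delta^{384}Q^{-128}.
\]
Thus $\|A_3\|\ll\Delta^JQ^{-64}$, and (\ref{chain}) gives in turn
\[
 \|A_2\|\ll\Delta^JQ^{-16},\qquad\|A_1\|\ll\Delta^JQ^{-4},\qquad
 \|A_0\|\ll\Delta^JQ^{-1}.
\]
This completes the proof of Proposition \ref{four_prop}. \qed

\end{document}
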